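# A short proof that affine maps are uniquely extremal off a well distributed set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Marković showed that affine maps are uniquely extremal on the complement of a discrete set that meets every disc of some fixed radius. We give a short direct proof. It consists of an energy estimate for the difference between a competitor and the affine map, and it uses no quadratic differentials and no extremality criterion. It also shows that the homotopy hypothesis can be replaced by agreement at the punctures.

## 1. Introduction

A set $E\subset\mathbb C$ is *well distributed* if, for some $c>0$, it meets every disc of radius $c$. An *affine map* is a map $A(z)=\alpha z+\beta\bar z+\gamma$ with $|\beta|<|\alpha|$. For a quasiconformal map $g$ we write $k(g)=\|g_{\bar z}/g_z\|_\infty$. Discrete sets are understood to be closed in $\mathbb C$, so that their complements are domains.

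**Theorem A** (Luo–Marković [LM, Theorem 1]). *Let $E\subset\mathbb C$ be discrete and well distributed. Then every affine map $A$ is uniquely extremal on $\mathbb C\setminus E$. That is, if $g:\mathbb C\setminus E\to\mathbb C\setminus A(E)$ is a quasiconformal homeomorphism homotopic to $A$ and $k(g)\le k(A)$, then $g=A$.*

### Previous work

Reich and Strebel [RS] asked for which discrete sets $E$ affine maps are extremal, or uniquely extremal, on $\mathbb C\setminus E$, and they characterised extremality. Marković [M] proved unique extremality for $E=\mathbb Z+i\mathbb Z$, using the translation invariance of the lattice, and conjectured Theorem A.

The only previous proof of Theorem A that I know is the one in [LM]. It rests on Reich's criterion for unique extremality (see [R] and [BLMM]), which in turn rests on the Reich–Strebel main inequality. The criterion requires a sequence of integrable holomorphic quadratic differentials with three properties. To build this sequence, [LM] estimates the Bergman kernel and the hyperbolic metric of the complement of a perturbed lattice, and constructs an exponentially decaying meromorphic partition of unity. The three properties are then checked with the help of estimates near the poles quoted from [M]. One of those estimates, as stated in [LM], needs a correction; see Remark 2.

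### What is new

The main contribution is the proof, which needs none of these tools. It gives the following stronger statement, in which no homotopy is assumed and $E$ need not be discrete.

**Theorem B.** *Let $E\subset\mathbb C$ be well distributed and let $A$ be affine. If $g:\mathbb C\to\mathbb C$ is a quasiconformal homeomorphism with $k(g)\le k(A)$ and $g=A$ on $E$, then $g=A$.*

We rewrite $k(g)\le k(A)$ as a differential inequality for $h=g-A$ and integrate it against a cutoff. Since $h$ vanishes on $E$, a Poincaré inequality controls the resulting error, with a logarithmic loss. A $\log\log$ cutoff compensates for the loss.

The individual devices are classical. They are Caccioppoli's energy estimate (see [AIM]), the Poincaré inequality for a domain with small holes (compare [RT]), and the cutoff proof of Liouville theorems on parabolic spaces. Direct proofs of unique extremality for affine maps on other domains go back to the length–area arguments of Grötzsch and Strebel [S].

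### Standard facts

Let $0\le k<1$ and $K=(1+k)/(1-k)$. A $K$-quasiconformal map is a homeomorphism $g\in W^{1,2}_{\rm loc}$ with $|g_{\bar z}|\le k|g_z|$ almost everywhere. We use two textbook properties of such maps.

**(H) Hölder distortion** [AIM, Chapter 3, especially §3.10]. There is a constant $C_K$ such that every $K$-quasiconformal $g:\mathbb C\to\mathbb C$ satisfies
$$
|g(z)-g(a)|\le C_K\left(\frac{|z-a|}{|b-a|}\right)^{1/K}|g(b)-g(a)|
\qquad\text{whenever } b\ne a,\ \ |z-a|\le|b-a|.
$$

**(R) Removability** [LV, Chapter I, §8]. A $K$-quasiconformal map extends $K$-quasiconformally, as a map into the sphere, across an isolated boundary point.

Fact (R) is needed only to deduce Theorem A from Theorem B.

Unmarked integrals are over $\mathbb C$ with respect to area, $\|\cdot\|$ is the norm of $L^2(\mathbb C)$, and $|\nabla F|^2=|F_x|^2+|F_y|^2=2|F_z|^2+2|F_{\bar z}|^2$. Every compactly supported $F\in W^{1,2}(\mathbb C)$ satisfies
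$$
\|F_z\|=\|F_{\bar z}\|=\tfrac12\|\nabla F\|. \tag{1}
$$
For smooth $F$ this follows by integrating by parts twice, and the general case follows by density.

## 2. Proof of Theorem B

Rescale the source so that every closed unit square contains a point of $E$. After composing $g$ and $A$ with the same similarity of the target, we may assume that
$$
A(z)=z+\mu\bar z,\qquad k=|\mu|<1 .
$$
Then $g$ is $K$-quasiconformal with $K=(1+k)/(1-k)$. Put
$$
h=g-A,\qquad L(z)=\log(3+|z|)>1 .
$$
Let $\eta:\mathbb C\to[0,1]$ be a compactly supported Lipschitz function, to be chosen in Step 4, and put
$$
F=\eta h,\qquad X=\|F_z\|=\|F_{\bar z}\|=\tfrac12\|\nabla F\| .
$$
The function $F$ is continuous, compactly supported and in $W^{1,2}$. The letter $C$ denotes constants that depend only on $k$.

### Step 1. The function $h$ is bounded, and small near $E$

Let $a\in E$. Choose $b\in E$ in the unit square centred at $a+3$. Then $2\le|b-a|\le4$, so $|g(b)-g(a)|=|A(b-a)|\le8$. By (H), with $M=8C_K+4$,
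$$
|h(z)|\le|g(z)-g(a)|+|A(z-a)|\le M|z-a|^{1/K}\qquad\text{for }|z-a|\le2. \tag{2}
$$
Every point is within distance $1$ of $E$, so $|h|\le M$ on $\mathbb C$.

### Step 2. A Poincaré inequality

We claim that
$$
\int\frac{|F|^2}{L}\le C(1+X^2). \tag{3}
$$

Tile the plane by the unit squares of the integer grid. For each square $Q$ choose $a\in E\cap Q$, and let $D\supset Q$ be the open disc of radius $2$ about $a$. Put $R=3+|a|$ and $s=R^{-2K}$. By (2), we have $|F(z)|\le MR^{-2}$ when $|z-a|\le s$.

For almost every $\theta$, the function $t\mapsto F(a+te^{i\theta})$ is absolutely continuous on $[s,2]$. For such $\theta$ and all $0\le r\le 2$,
$$
|F(a+re^{i\theta})|\le MR^{-2}+\int_s^2|\nabla F(a+te^{i\theta})|\,dt .
$$
By Cauchy–Schwarz,
$$
|F(a+re^{i\theta})|^2\le 2M^2R^{-4}+2\log\frac2s\int_0^2|\nabla F(a+te^{i\theta})|^2\,t\,dt .
$$
Integrating against $r\,dr\,d\theta$ gives
$$
\int_D|F|^2\le 8\pi M^2R^{-4}+4\log\frac2s\int_D|\nabla F|^2 .
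$$
For $z\in Q$ we have $R\le(3+|z|)^2$, so $\log(2/s)=\log2+2K\log R\le5K\,L(z)$. Dividing by $\min_QL>1$, we obtain
$$
\int_Q\frac{|F|^2}{L}\le 8\pi M^2R^{-4}+20K\int_D|\nabla F|^2 .
$$
Now sum over $Q$. The sum of the numbers $R^{-4}$ is bounded by an absolute constant, and each point lies in at most $25$ of the discs $D$. This proves (3).

### Step 3. An energy inequality

The hypothesis $|g_{\bar z}|\le k|g_z|$ says that $|\mu+h_{\bar z}|^2\le k^2|1+h_z|^2$. Since $|\mu|=k$, the constant terms cancel, leaving
$$
|h_{\bar z}|^2-k^2|h_z|^2\le2\operatorname{Re}\big(k^2h_z-\bar\mu h_{\bar z}\big)\qquad\text{a.e.}
$$
Multiply by $\eta^2$ and integrate, integrating by parts on the right. Since $|\eta_z|=|\eta_{\bar z}|=\frac12|\nabla\eta|$,
$$
\|\eta h_{\bar z}\|^2-k^2\|\eta h_z\|^2
\le-4\operatorname{Re}\int F\,\big(k^2\eta_z-\bar\mu\eta_{\bar z}\big)
\le4\int|F|\,|\nabla\eta| . \tag{4}
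$$

Put $Y=\|h\eta_z\|=\|h\eta_{\bar z}\|$. By Step 1, $Y\le\frac M2\|\nabla\eta\|$. We have $\eta h_{\bar z}=F_{\bar z}-h\eta_{\bar z}$ and $\eta h_z=F_z-h\eta_z$. By the triangle inequality, the left side of (4) is therefore at least
$$
(X-Y)^2-k^2(X+Y)^2=(1-k^2)(X+Y)^2-4XY\ge(1-k^2)X^2-4XY .
$$
Hence
$$
(1-k^2)X^2\le2MX\,\|\nabla\eta\|+4\int|F|\,|\nabla\eta| .
$$
Let $\delta=\big(\int L\,|\nabla\eta|^2\big)^{1/2}$. Then $\|\nabla\eta\|\le\delta$, and Cauchy–Schwarz and (3) give $\int|F||\nabla\eta|\le C(1+X)\delta$. Thus
$$
\frac{X^2}{1+X}\le C\delta . \tag{5}
$$

### Step 4. The cutoff

Let $u(r)=\log\log(3+r)$ for $r\ge0$. This function is positive and increases to infinity. For $n\ge1$ take
$$
\eta_n(z)=\max\Big\{0,\ 1-\frac{u(|z|)}{n}\Big\},
$$
and write $F_n$, $X_n$, $\delta_n$ for the corresponding quantities. Since $r\log(3+r)\,u'(r)=r/(3+r)\le1$,
$$
\delta_n^2=\frac{2\pi}{n^2}\int_{\{u<n\}}\log(3+r)\,u'(r)^2\,r\,dr
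\le\frac{2\pi}{n^2}\int_{\{u<n\}}u'(r)\,dr\le\frac{2\pi}{n}.
$$
By (5), $X_n\to0$, that is, $\nabla F_n\to0$ in $L^2$. Also $F_n=\eta_nh\to h$ locally uniformly. Hence $\nabla h=0$ in the sense of distributions, and $h$ is constant. Since $h$ vanishes on $E$, we conclude that $g=A$. $\qquad\blacksquare$

## 3. Proof of Theorem A

We only have to fill in the punctures. Apply (R) first at the points of $E$ and then at $\infty$. This extends $g$ to a quasiconformal homeomorphism of the sphere, with the same value of $k(g)$, that maps $E\cup\{\infty\}$ onto $A(E)\cup\{\infty\}$. The only accumulation point of either set is $\infty$. So $g(\infty)=\infty$ and $g(E)=A(E)$.

Let $a\in E$, and let $D$ be a closed disc centred at $a$ that contains no other point of $E$. The loops $g(\partial D)$ and $A(\partial D)$ are homotopic in $\mathbb C\setminus A(E)$, so both wind once around $A(a)$. Hence $A(a)\in g(D)$. The only point of $A(E)=g(E)$ in $g(D)$ is $g(a)$, so $g(a)=A(a)$.

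Thus $g=A$ on $E$, and Theorem B gives $g=A$. $\qquad\blacksquare$

## 4. Remarks

Neither remark is used in the proofs.

**Remark 1.** The set $E$ enters twice: it makes $h$ bounded, and it gives (3). Boundedness alone would not suffice. For $K>1$ let
$$
A(x+iy)=Kx+iy,\qquad g(x+iy)=Kx+i\big(y+(K-1)\min\{1,\max\{0,y\}\}\big).
$$
Then $g\neq A$, although $g$ is $K$-quasiconformal, $g-A$ is bounded, and $g=A$ on the whole lower half-plane.

**Remark 2.** The logarithm in (3) reflects the fact that points have zero capacity in the plane. A logarithm also appears in the approach through quadratic differentials.

Lemma 6 of the arXiv version of [LM] concerns functions $f$ holomorphic on $|z|\le\frac12$ except for a simple pole at $0$, with $|f-1|\le\varepsilon\le\frac12$ on $|z|=\frac12$. It asserts that $\int_{|z|<1/2}(|f|-\operatorname{Re}f)\le C\varepsilon^2$ with an absolute constant $C$. However, for $f(z)=1+\varepsilon/(2z)$ and $z=re^{i\theta}$ with $\varepsilon\le r\le\frac12$,
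$$
|f|-\operatorname{Re}f=\frac{(\operatorname{Im}f)^2}{|f|+\operatorname{Re}f}\ge\frac{\varepsilon^2\sin^2\theta}{12r^2}.
$$
So the integral is at least $\frac{\pi}{12}\,\varepsilon^2\log\frac1{2\varepsilon}$. The stated bound, which [LM] uses to verify the second condition of Reich's criterion, therefore needs an additional logarithmic factor. The proof above is independent of that lemma, and its own logarithmic loss is absorbed in Step 4 because $\int^\infty dr/(r\log r)$ diverges.
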